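\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{On the Betti numbers of non-formal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, which sequences of Betti numbers
with even Euler characteristic belong to non-formal compact oriented
manifolds, simply connected or not. For odd Euler characteristic we
solve the problem for simply connected rational Poincar\'e duality
spaces, and for simply connected manifolds in the dimensions that
support a rational projective plane.
\end{abstract}

\maketitle

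\section{Introduction}

Simply connected compact manifolds are formal up to dimension $6$
\cite{NM,Mi}, while Fern\'andez and Mu\~noz \cite{FM1} found
non-formal ones in each dimension $n\geq 7$. (Our compact manifolds
are smooth, connected, oriented and without boundary, and coefficients
are rational.) Their theorem was later refined by prescribing the
connectivity \cite{DR} and the first Betti number that can be non-zero
\cite{Ca,FM2,FM3}. The outcome is that a non-formal $(k-1)$--connected
compact $n$--manifold with $b_k=b$ exists if and only if
$n\geq\max\{4k-1,4k+3-2b\}$.

It remains to ask what happens when \emph{all} the Betti numbers are
prescribed. By a \emph{Betti sequence} of dimension $n\geq 3$ we mean a
sequence $b=(b_0,\dots,b_n)$ of non-negative integers with $b_0=1$,
$b_k=b_{n-k}$, and $b_{n/2}$ even if $n\equiv 2 \pmod 4$. Its Euler
characteristic is even unless $4\mid n$ and $b_{n/2}$ is odd. For each
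$0<k<n$ take $b_k$ \emph{letters} of \emph{degree} $k$, and give each
of them the \emph{weight} $w=k-1$. A \emph{word} is a commutative
monomial in the letters. Its length is the number of factors and its
weight is the sum of their weights. Call a word \emph{admissible} if it
has length at least $4$, has weight $n-3$, and is not of any of the
following forms, where $x$ and $y$ are distinct letters:
\begin{equation}\label{eqn:list}
\begin{array}{ll}
x^a, \qquad x^ay, & \\[2pt]
x^ay^2 & \text{with } a+\lfloor a/2\rfloor\, w(x)+w(y) \text{ odd},\\[2pt]
x^4y^3 & \text{with } w(y) \text{ even}.
\end{array}
\end{equation}
Our main result (Theorem \ref{thm:main}) is the following.
\emph{A Betti sequence with even Euler characteristic belongs to a
non-formal compact manifold if and only if it has an admissible word.
The manifold can be taken simply connected when $b_1=0$.}

For simply connected manifolds of low dimension the condition reads:
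\begin{center}
\begin{tabular}{r|l}
$n$ & a non-formal manifold exists if and only if\\ \hline
$7$ & $b_2\geq 2$\\
$8$ & $b_2\geq 3$, or $b_2=2$ and $b_3\geq 1$\\
$9$ & $b_2\geq 2$, or $b_2=1$ and $b_3\geq 2$\\
$10$ & $b_2\geq 2$, or $b_2=1$ and $b_3\geq 1$\\
$11$ & $b_2\geq 2$, or $b_3\geq 2$, or $b_2=1$ and $b_3+b_4\geq 1$
\end{tabular}
\end{center}
Every line of \eqref{eqn:list} matters. For instance, for $n\geq 7$ the
Betti numbers of $(S^3\x S^{n-3})\#(S^3\x S^{n-3})$ belong to a
non-formal manifold exactly when $n=11$, $n=15$, or $n\geq 19$ is odd.
We also answer the question with which \cite{FM3} ends (Corollary
\ref{cor:question}).

When the Euler characteristic is odd, the problem for smooth manifolds
contains the open problem of deciding which dimensions support a
rational projective plane, and we do not solve it in full. In Theorem
\ref{thm:odd} we solve it for simply connected rational Poincar\'e
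duality spaces, where a new condition appears if $b_{n/2}=1$. We also
solve it for simply connected manifolds whenever such a plane exists,
in particular for $n=8,16,32,128,256$.

The proof goes as follows. Poincar\'e duality places the higher
operations of a manifold in the kernel of the bracket map of a free
graded Lie algebra, and the admissible words index the components of
this kernel in which they can be non-zero. Conversely, given an
admissible word we glue products of three spheres along a trivalent
tree, and then identify repeated letters by surgery. The result has one
pair of dual classes for each distinct letter of the word and no other
cohomology in intermediate degrees, which leaves room to adjust the
Betti numbers by connected sums.

Several ingredients are known. The normal form of Lemma
\ref{lem:normal} is due to Stasheff \cite{St} in the simply connected
case; see also \cite{HL}. The obstructions of lengths $4$ and $5$
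correspond to the tensors of Crowley and Nordstr\"om \cite{CN} and of
Nagy and Nordstr\"om \cite{NN}, and the latter paper contains the case
$n=8$, $b_3=b_4=0$. See \cite{Le,YL} for recent work on these
obstructions. The count behind the list \eqref{eqn:list} was carried
out by Crowley, Ferry and Skopenkov \cite{CFS}, in order to decide when
groups of high-dimensional links are finite. Our construction is
modelled on Cochran's realization of Milnor invariants by Bing doubling
and band sums \cite{Co}. In a different direction, non-formal simply
connected examples are now known which are symplectic of dimension $8$
\cite{FM4}, or have holonomy $G_2$ \cite{MM} or $\mathrm{Spin}(7)$
\cite{Baz}. We make no claim about geometric structures on our
manifolds.

\section{Admissible words}

Let $V$ be the graded vector space with the letters as a basis, each
one graded by its weight. Let $\LL(V)=\bigoplus_{r\geq 1}\LL_r$ be the
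free graded Lie algebra on $V$, split by bracket length, inside the
tensor algebra $T(V)$. We write $A\cdot u$ for the adjoint action of
$A\in T(V)$ on $u\in\LL(V)$. The map
$$
\beta\colon V\ox\LL(V)\to\LL(V),\qquad \beta(v\ox u)=[v,u],
$$
is onto in lengths $\geq 2$. Put $C(V)=\ker\beta$. All these spaces are
graded by words, and we denote by $\LL_\al$ and $C_\al$ the components
of a word $\al$.

Suppose that a letter $y$ occurs exactly once in $\al\neq y$, and let
$U$ be the span of the other letters. The part of $\LL(V)$ which is
linear in $y$ is the free $T(U)$--module generated by $y$. Hence
$\beta$ maps $\bigoplus_{x\neq y}x\ox\LL_{\al/x}$ isomorphically onto
$\LL_\al$, and the projection gives an isomorphism
\begin{equation}\label{eqn:root}
C_\al\cong y\ox\LL_{\al/y}.
\end{equation}

We include a proof of the next lemma (cf.\ \cite{CFS}) in the form that
we need.

\begin{lem}\label{lem:count}
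Let $\al$ be a word of length $m\geq 4$. Then $C_\al=0$ if and only if
$\al$ appears in the list \eqref{eqn:list}.
\end{lem}

\begin{proof}
Write $\ell(\al)=\dim\LL_\al$ and $c(\al)=\dim C_\al$, and let $N(\al)$
be the multinomial coefficient counting the orderings of the letters of
$\al$. We have
$$
c(\al)=\sum_{x\mid\al}\ell(\al/x)-\ell(\al),\qquad
\ell(\al)=\frac1m\sum_{\gamma^d=\al}\mu(d)\,
(-1)^{w(\al)+w(\gamma)}N(\gamma),
$$
where $\mu$ is the M\"obius function. The second identity is the graded
Witt formula, valid in any length $m$.

We have $\ell(x^a)=0$ for $a\geq 3$. On the other hand $\ell(\al)>0$ if
$\al$ has two distinct letters, since its letters in increasing order
form a Lyndon string. So $c(x^m)=0$, and \eqref{eqn:root} settles all
words in which some letter occurs once. From now on $\al$ has at least
two distinct letters, and the least multiplicity $s$ of a letter in
$\al$ is at least $2$.

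The Witt formula gives $\ell(x^ay)=1$ and
$$
\ell(x^ay^2)=
\begin{cases}
\frac12(a+1), & a \text{ odd},\\[2pt]
\frac12\bigl(a+1-(-1)^{(a/2)w(x)+w(y)}\bigr), & a\text{ even}.
\end{cases}
$$
Therefore $c(x^ay^2)$ is $1$ if $a+\lfloor a/2\rfloor w(x)+w(y)$ is
even, and $0$ otherwise. It also gives $\ell(x^3y^3)=3$,
$\ell(x^4y^3)=5$, $\ell(x^5y^4)=14$ and $\ell(x^5y^5)=25$, whence
$$
c(x^3y^3)=1,\qquad c(x^4y^3)=\tfrac12\bigl(1-(-1)^{w(y)}\bigr),\qquad
c(x^5y^5)=3.
$$

Let us show that $c(\al)>0$ in all the remaining cases. Put $N=N(\al)$.
For each $d\geq2$, at most one of the words $\al$, $\al/x$ is a power
$\gamma^d$, and this requires $d\leq s$. Set $N_d=N(\gamma)$ if there
is such a word and $N_d=0$ otherwise. Concatenating orderings shows
that $N_d\leq N^{1/d}$. Since $\sum_xN(\al/x)=N$, we get
$$
(m-1)\,c(\al)\geq \frac Nm-R,\qquad R=\sum_{d=2}^s|\mu(d)|N_d .
$$
It is enough to check that $R<N/m$.

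If $\al$ has at least three distinct letters, then $s\leq m/3$ and
$$
N\geq\frac{m!}{2!\,2!\,(m-4)!}>\frac{m^2(m-3)^2}{9}\geq m^2(s-1)^2 .
$$
So $R\leq(s-1)N^{1/2}<N/m$.

If $\al$ has two distinct letters, then $N=\binom ms$ and three cases
are left. For $s=3$ and $m\geq 8$,
$$
R\leq\frac{m-1}2+\frac m3<\frac{(m-1)(m-2)}6=\frac Nm .
$$
For $s=4$ and $m\geq 8$,
$$
R\leq\frac{m(m-2)}8+\frac{m-1}3<\frac{(m-1)(m-2)(m-3)}{24}=\frac Nm .
$$
For $s\geq5$ and $m\geq 11$ we have $N\geq\binom m5>3m^2$, $N\geq 462$
and $N\geq\binom{2s}s\geq 3^s$. Thus $N^{-1/6}<0.4$ and
$(s-4)N^{-3/10}<0.3$, so that
$$
R\leq N^{1/2}+N^{1/3}+(s-4)N^{1/5}<1.7\,N^{1/2}<N/m .\qedhere
$$
\end{proof}

\section{A criterion for formality}

Let $X$ be a connected space with finite-dimensional homology, and let
$V_X$ be its reduced homology with degrees lowered by one. Homotopy
transfer from the polynomial forms gives a $C_\infty$--structure on the
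reduced cohomology. Its dual is a differential
$$
\bd=\bd_2+\bd_3+\cdots,\qquad \bd_r(V_X)\subset\LL_r ,
$$
of degree $-1$ on the completion $\widehat\LL(V_X)$ with respect to
bracket length. We call this a \emph{model} of $X$, and we use the
following standard facts. See \cite{Ka} and \cite[Chapters 10, 11]{LV}
for (a) and (b), and \cite{Qu,BFMT,FH} for (c) and (d).
\begin{enumerate}
\item[(a)] The model is unique up to isomorphism, and $\bd_2$ is dual
to the cup product. The space $X$ is formal if and only if it has a
model with $\bd=\bd_2$.
\item[(b)] A map $f\colon X\to Y$ induces a continuous morphism of
models whose linear part is $f_*$.
\item[(c)] Let $P$ be an iterated bracket involving each of the symbols
$s_1,\dots,s_r$ once, $r\geq 2$. Let $X_P$ be obtained from a wedge of
spheres $s_1,\dots,s_r$ of positive dimensions by attaching a cell $e$
along the Whitehead product $P$. Then $\bd s_i=0$ and
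$\bd e=\pm P+(\text{longer brackets})$.
\item[(d)] If $X$ is simply connected, this is its minimal Quillen
model. Every such differential with generators in positive degrees
comes from a simply connected space.
\end{enumerate}
In (c) circles are allowed, Whitehead products being then defined by
commutators and by the action of the fundamental group.

Fix $n$, and let $V'_X\subset V_X$ correspond to the homology of degree
less than $n$. For degree reasons, differentials and morphisms preserve
the subalgebras $\widehat\LL(V'_X)$. The \emph{order} $o(X)$ is the
least $r$ such that $\bd_r\neq0$ on $V'_X$, or $\infty$ if there is
none.

\begin{lem}\label{lem:natural}
Let $f\colon X\to Y$ be a map. If $r\leq\min\{o(X),o(Y)\}$ is finite,
then $\bd_rf_*=f_*\bd_r$ on $V'_X$. If $f_*\colon V'_X\to V'_Y$ is
surjective then $o(Y)\geq o(X)$, and if it is injective then
$o(X)\geq o(Y)$.
\end{lem}

\begin{proof}
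The morphism in (b) commutes with $\bd$, and the first claim is the
part of length $r$ of this identity. If $o(Y)<o(X)$, taking $r=o(Y)$
gives $\bd_rf_*=0$, so $f_*$ is not surjective. If $o(X)<o(Y)$, taking
$r=o(X)$ gives $f_*\bd_r=0$, so $f_*$ is not injective.
\end{proof}

In particular the order does not depend on the model. By (a), a space
with $2<o(X)<\infty$ is not formal.

Now let $M$ be a rational Poincar\'e duality space of dimension $n$,
for instance a compact manifold. Then $V_M=V\oplus\QQ z$, where $z$ is
the fundamental class and $V=V'_M$ has the letters as a basis. We have
$\bd_2z=\beta(\om)$ for a non-degenerate graded antisymmetric tensor
$\om\in V\ox V$ of weight $n-2$. Up to signs, $\om$ is the reduced
diagonal of the fundamental class, that is, the inverse of the
intersection form. For a derivation $\delta$ of $\LL(V)$ put
$$
\theta(\delta)=(1\ox\delta)\,\om .
$$
As $\om$ is non-degenerate, $\theta$ is an isomorphism from the space
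of derivations onto $V\ox\LL(V)$. As $\om$ is antisymmetric,
\begin{equation}\label{eqn:theta}
\delta(\beta(\om))=2\,\beta(\theta(\delta)).
\end{equation}

\begin{lem}\label{lem:normal}
$M$ has a model with $\bd z=\beta(\om)$. In such a model
$\theta(\bd_r)$ lies in $C(V)$ and has length $r+1$ and weight $n-3$,
for every $r\geq2$.
\end{lem}

\begin{proof}
For degree reasons $\bd z\in\widehat\LL(V)$. Suppose that
$\bd z=\beta(\om)+\Omega_k+\cdots$, with $\Omega_k\in\LL_k$ and
$k\geq3$. By \eqref{eqn:theta} and the surjectivity of $\beta$, there
is a derivation $\delta$ of degree $0$ with
$\delta(V)\subset\LL_{k-1}$ and $\delta(\beta(\om))=-\Omega_k$.
Conjugating $\bd$ by the automorphism $v\mapsto v+\delta v$,
$z\mapsto z$, removes $\Omega_k$ and changes no shorter term of
$\bd z$. The composition of these automorphisms for $k=3,4,\dots$
converges, and gives the required model. In it, $\bd^2z=0$ means that
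$\bd_r(\beta(\om))=0$ for all $r$. Now apply \eqref{eqn:theta}.
\end{proof}

We always use such models for Poincar\'e duality spaces. Lemmas
\ref{lem:count} and \ref{lem:normal} show that, for $r\geq 3$, only
admissible words occur in $\theta(\bd_r)$. Together with (a), this
gives one half of the main result.

\begin{lem}\label{lem:formal}
If the Betti sequence of $M$ has no admissible word of length $m\geq4$,
then $\bd_{m-1}=0$. If it has no admissible word at all, then $M$ is
formal. \qed
\end{lem}

\section{Construction of the examples}

We start with a product $B=S^{d_1}\x S^{d_2}\x S^{d_3}$ of dimension
$n$, with all $d_i\geq1$. Choose distinct points $u_i,u_i'\in S^{d_i}$
and consider the disjoint spheres
\begin{align*}
\Sigma_1&=S^{d_1}\x\{u_2\}\x\{u_3'\},\\
\Sigma_2&=\{u_1'\}\x S^{d_2}\x\{u_3\},\\
\Sigma_3&=\{u_1\}\x\{u_2'\}\x S^{d_3}.
\end{align*}
A thin product neighborhood of $\Sigma_i$ has boundary
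$S^{d_i}\x S^{n-1-d_i}$. We call the first factor the \emph{longitude}
and the second one the \emph{meridian}.

In the complement of the three neighborhoods, each meridian is
homotopic to the Whitehead product of the other two longitudes, joined
to a base point by suitable paths. To see this for $\Sigma_3$, let
$\Pi$ be the complement of a small disc around $(u_1,u_2')$ in
$S^{d_1}\x S^{d_2}$, and take a third point $u''\in S^{d_3}$. The
meridian of $\Sigma_3$ is $\bd\Pi\x\{u''\}$. Inside $\Pi\x\{u''\}$ it
is the Whitehead product of $S^{d_1}\x\{u_2\}$ and
$\{u_1'\}\x S^{d_2}$. We slide the first sphere to the longitude of
$\Sigma_1$ along a path from $u''$ towards $u_3'$ that avoids $u_3$,
and the second one to the longitude of $\Sigma_2$ along a path towards
$u_3$ that avoids $u_3'$. Such paths exist even if $d_3=1$. The other
two cases follow by cyclic symmetry.

Now let $a_1,\dots,a_m\geq1$ be integers with $m\geq 3$ and
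$\sum(a_i-1)=n-3$, and let $T$ be a trivalent tree with leaves
$1,\dots,m$. For an inner vertex $v$ and an edge $e$ at $v$, put
$$
d(v,e)=1+\sum(a_i-1),
$$
the sum running over the leaves reached from $v$ through $e$. The three
numbers at $v$ add up to $n$. So we may attach to $v$ a product $B$ as
above, with one sphere $\Sigma(v,e)$ of dimension $d(v,e)$ for each
edge at $v$. If $e$ joins two inner vertices $v$ and $v'$, then
$d(v,e)+d(v',e)=n-1$. In this case we remove the neighborhoods of
$\Sigma(v,e)$ and $\Sigma(v',e)$ and glue their boundaries, exchanging
longitude and meridian. Doing this for all inner edges, we obtain a
compact $n$--manifold $M_T$, which is orientable because $T$ is a tree.

The leaves give disjoint spheres $S_1,\dots,S_m\subset M_T$ with
trivial normal bundles and $\dim S_i=a_i$. Denote their homology
classes by $s_i$. Taking the leaf $i$ as a root, the tree defines, up
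to sign, an iterated bracket $P_i$ in the $s_j$ with $j\neq i$.

\begin{lem}\label{lem:tree}
For each $i$ there is a map $f_i\colon X_{P_i}\to M_T$ sending the
spheres to the classes $s_j$, $j\neq i$, and the cell to a class $c_i$
with intersection numbers $c_i\cdot s_j=\pm\delta_{ij}$. The classes
$s_1,\dots,s_m,c_1,\dots,c_m$ form a basis of $V'_{M_T}$.
\end{lem}

\begin{proof}
The meridian of $S_i$ is the Whitehead product of the other two
longitudes in its block. Each of them is either the longitude of a leaf
or a meridian in the next block, to which the same argument applies.
Hence, in the complement of all the $S_j$, the meridian of $S_i$ is
homotopic to the Whitehead product $P_i$ of the longitudes of the other
leaves. This homotopy and a normal disc of $S_i$ define $f_i$, and the
intersection numbers are as stated. Since $s_i\cdot s_j=0$ for all
$i,j$, the $2m$ classes are linearly independent.

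It remains to see that $\dim H_*(M_T)\leq 2m+2$. This is clear for
$m=3$. For $m>3$, take an inner vertex adjacent to two leaves, and turn
it into a single leaf of a smaller tree $T'$. Let $S\subset M_{T'}$ be
the sphere of the new leaf and let $E$ be the complement of its
neighborhood. Then
$$
M_T=E\cup(\Pi\x S^{d_3}),
$$
where $\bd\Pi$ is glued to the longitude of $S$. By the first part,
$[S]\neq0$ in $M_{T'}$. Therefore $H_*(M_{T'})$ maps onto the
two-dimensional space $H_*(M_{T'},E)$, and by induction
$\dim H_*(E)\leq 2m-2$. The space
$H_*(M_T,E)=H_*(\Pi,\bd\Pi)\ox H_*(S^{d_3})$ has dimension $6$. The
connecting homomorphism is non-zero, since it takes $[\Pi]$ to the
longitude of $S$. So $\dim H_*(M_T)\leq(2m-2)+6-2=2m+2$.
\end{proof}

Let $\al=x_1\cdots x_m$ be an admissible word, and apply the above with
$a_i$ the degree of $x_i$. We now identify the classes $s_i$ that
correspond to the same letter. For each repeated letter fix one index
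$i$ at which it occurs. For every other index $j$ with $x_j=x_i$, join
$S_j$ by a tube to a parallel copy of $S_i$. This gives disjoint
spheres with trivial normal bundles. After choosing the orientations of
the $S_j$ suitably, they represent the linearly independent classes
$s_i-s_j$. Let $M'$ be the result of surgery on all of them, let $W$ be
the trace of the surgery, and denote the inclusions by
$$
g\colon M_T\to W,\qquad h\colon M'\to W.
$$

\begin{lem}\label{lem:surgery}
The map $g_*$ is surjective, with kernel spanned by the classes
$s_i-s_j$ above, and $h_*$ is injective. The manifold $M'$ has the
Betti numbers of a connected sum of products $S^a\x S^{n-a}$, one for
each distinct letter of $\al$, where $a$ is the degree of that letter.
If all $a_i\geq k$, then $M'$ is $(k-1)$--connected.
\end{lem}

\begin{proof}
The claim on $g_*$ holds because $W$ is obtained by attaching handles
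to $M_T\x[0,1]$ along homologically independent spheres. The space
$H_*(W,M')$ has one generator of degree $n-a$ for each surgery sphere
of dimension $a$, and the map $H_*(M_T)\to H_*(W,M')$ is given by the
intersection numbers with these spheres. It is onto by Poincar\'e
duality. Hence $h_*$ is injective, and each surgery removes one class
of degree $a$ and one of degree $n-a$.

Suppose that all $a_i\geq k$. Then each $\Sigma(v,e)$ has dimension at
least $k$ and codimension at least $k+1$. The same is true of the
surgery spheres, because a repeated letter of degree $a$ satisfies
$2(a-1)\leq n-3$. So $M'$ is assembled from $(k-1)$--connected pieces
by successively gluing two of them along a $(k-1)$--connected boundary
component.
\end{proof}

\section{Non-formality of the examples}

We first compute the leading term of the model of $M_T$. Then we choose
$T$ so that this term is not destroyed by the surgery.

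\begin{lem}\label{lem:leading}
The manifold $M_T$ has order $m-1$, and the element
$\theta_T=\theta(\bd_{m-1})$ equals $\sum_i\pm s_i\ox P_i$. As $T$
varies, the $\theta_T$ span the multilinear component
$C_{s_1\cdots s_m}$.
\end{lem}

\begin{proof}
Let $r=\min\{o(M_T),m-1\}$. By (c) and Lemma \ref{lem:natural} applied
to the maps $f_i$, we have $\bd_rs_j=0$ for all $j$. Likewise
$\bd_rc_i=0$ if $r<m-1$, and $\bd_rc_i=\pm P_i$ if $r=m-1$. As these
classes form a basis, the order is $m-1$.

By the intersection numbers of Lemma \ref{lem:tree}, $\om$ is the sum
of the terms $\pm s_i\ox c_i$, the terms $\pm c_i\ox s_i$, and a
combination of the $s_i\ox s_j$. This gives the formula for $\theta_T$,
which lies in $C_{s_1\cdots s_m}$ by Lemma \ref{lem:normal}. The
isomorphism \eqref{eqn:root} sends $\theta_T$ to $\pm s_m\ox P_m$, and
every multilinear bracket in $s_1,\dots,s_{m-1}$ is $\pm P_m$ for some
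$T$.
\end{proof}

The substitution $s_i\mapsto x_i$ maps $C_{s_1\cdots s_m}$ onto
$C_\al$. Indeed, given an element of $C_\al$, replace each letter by
the sum of the corresponding $s_i$ and take the multilinear part.
Substituting back gives a positive multiple of the original element.
Since $C_\al\neq0$ by Lemma \ref{lem:count}, we can choose $T$ so that
$\theta_T$ has non-zero image. Reversing the orientation of some $S_j$
only changes the sign of this image. By Lemma \ref{lem:surgery} the
substitution is the map induced by $g$, so
\begin{equation}\label{eqn:survive}
g_*\theta_T\neq0 .
\end{equation}

\begin{lem}\label{lem:order}
With this choice of $T$, the manifold $M'$ has order $m-1$.
\end{lem}

\begin{proof}
Put $r=m-1$. Lemmas \ref{lem:natural} and \ref{lem:surgery} give
$o(M')\geq o(W)\geq o(M_T)=r$. The fundamental classes of $M_T$ and
$M'$ are homologous in $W$, so their tensors $\om$ have the same image
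$\om_W\in V'_W\ox V'_W$. Applying Lemma \ref{lem:natural} to $h$ and to
$g$, we find that the element $\theta(\bd_r)$ of $M'$ satisfies
$$
h_*\theta(\bd_r)=(1\ox\bd_r)\,\om_W=g_*\theta_T .
$$
This is non-zero by \eqref{eqn:survive}.
\end{proof}

Finally, suppose that the given Betti sequence $b$ has even Euler
characteristic. Any two factors of $\al$ have weights adding up to at
most $n-3$, so their degrees cannot add up to $n$. Thus $\al$ does not
contain letters of two complementary degrees. It has at most one factor
of degree $n/2$, and if it has one then $b_{n/2}\geq2$. By Lemma
\ref{lem:surgery}, the Betti numbers of $M'$ are at most those in $b$,
and the difference in degree $n/2$ is even. So a connected sum $M$ of
$M'$ with products of two spheres has exactly the Betti numbers $b$.

Removing a point from a compact $n$--manifold does not change its
order, by Lemma \ref{lem:natural}. The punctured $M$ is homotopy
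equivalent to the wedge of the punctured $M'$ with some spheres.
Therefore $o(M)=m-1\geq3$, and $M$ is not formal. Together with Lemma
\ref{lem:formal}, this establishes our main result.

\begin{thm}\label{thm:main}
Let $b$ be a Betti sequence of dimension $n\geq3$.
\begin{enumerate}
\item If $b$ has no admissible word, then every compact manifold with
Betti numbers $b$ is formal.
\item If $b$ has an admissible word and even Euler characteristic, then
there is a non-formal compact manifold with Betti numbers $b$. It can
be taken $(k-1)$--connected if $b_1=\dots=b_{k-1}=0$.
\item If $b$ has even Euler characteristic and $m\geq4$, then there is
a compact manifold with Betti numbers $b$ and order $m-1$ if and only
if $b$ has an admissible word of length $m$. \qed
\end{enumerate}
\end{thm}

The table in the Introduction is obtained by listing the partitions of
$n-3$ into at least four positive weights. For $n=8$ these are
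$1+1+1+1+1$ and $1+1+1+2$. They involve no letter of degree $4$, so odd
values of $b_4$ are reached by a connected sum with $\mathbb{HP}^2$.

When $b_1>0$ there are letters of weight zero, which can be inserted in
a word at will. So for $b_1\geq2$ an admissible word exists if and only
if $n-3$ is a sum of weights of letters, repetitions being allowed. For
$b_1=1$ it exists if and only if $n-3$ is such a sum with at least two
positive terms.

In \cite{FM3} it is asked whether a $(k-1)$--connected compact manifold
with $b_k=b_{k+1}=1$ and $n\leq4k+2$ has to be formal. For $n=4k+2$ it
need not be. This is already implicit in the examples of \cite{FM3},
and it follows from the word $x^2yz$ with $x,y,z$ of degrees
$k,k+1,k+2$. The critical dimension is $4k+1$.

\begin{cor}\label{cor:question}
If $k\geq2$, every $(k-1)$--connected compact manifold with
$b_k=b_{k+1}=1$ and dimension $n\leq4k+1$ is formal. On the other hand,
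there is a non-formal compact $5$--manifold with $b_1=b_2=1$.
\end{cor}

\begin{proof}
Let $x$ and $y$ be the letters of weights $k-1$ and $k$. All the other
letters are heavier. Suppose that $k\geq 2$. The weight of a word of
length $m\geq4$ and weight $n-3$ exceeds that of $x^m$ by at most
$2-(m-4)(k-1)$. So either all its factors but at most one are equal to
$x$, or it is $x^2y^2$. As $w(x)+w(y)$ is odd, none of these words is
admissible. For $k=1$ and $n=5$, the word $x^3y^2$ is admissible.
\end{proof}

\section{The case of odd Euler characteristic}

Let now $n=4j\geq8$, $b_1=0$ and $b_{2j}$ odd. If $b_{2j}=1$, the
middle class cannot be isotropic, and the condition $\bd^2=0$ becomes a
real restriction. The relevant conditions are:
\begin{enumerate}
\item[(A)] There is an admissible word which, in the case $b_{2j}=1$,
has no letter of degree $2j$.
\item[(B)] $b_{2j}=1$, $j$ is even, and some word of weight $j-1$
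contains two distinct letters.
\end{enumerate}

We refer to the monomials of a tensor algebra as strings, and order
those of a given length lexicographically. The smallest string
occurring in a non-zero element of $\LL_r$ is either a Lyndon string or
the square of a Lyndon string of odd weight \cite{BKLM}.

\begin{lem}\label{lem:lyndon}
Let $P\in\LL_r(U)$ and $A\in U^{\ox(r-1)}$ be non-zero homogeneous
elements with $A\cdot P=0$. Then the smallest string of $P$ is the
square of a Lyndon string of odd weight.
\end{lem}

\begin{proof}
Otherwise the smallest string $u$ of $P$ is Lyndon. No non-empty proper
prefix of $u$ is then a suffix of $u$, so $u$ occurs at most once as a
block in a string of length $2r-1$. Consider the products $pPq$, where
$p,q$ are strings of total length $r-1$. Their smallest strings $puq$
are distinct, so they are linearly independent. But $A\cdot P$ is the
product $AP$ plus a combination of the $pPq$ with $q$ non-empty. Hence
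$A=0$, a contradiction.
\end{proof}

When $b_{2j}=1$, let $y$ be the letter of degree $2j$ and let $U$ be
the span of the letters of smaller degree. We choose the remaining
basis elements $x^*$ dual to the letters $x$ of $U$, so that
$$
\om=\lambda\,y\ox y+\sum_x(x\ox x^*\pm x^*\ox x),\qquad\lambda\neq0 .
$$

\begin{lem}\label{lem:odd}
If a simply connected rational Poincar\'e duality space with Betti
numbers $b$ is not formal, then {\rm(A)} or {\rm(B)} holds.
\end{lem}

\begin{proof}
Suppose that (A) fails. By Lemma \ref{lem:formal}, $b_{2j}=1$ and every
admissible word contains $y$. Its other factors have total weight
$2j-2$, so they lie in $U$. All weights are positive, so there is a
largest $r$ with $\bd_r\neq0$, and $r\geq3$ by non-formality. Put
$\delta=\bd_r$. The longest part of $\bd^2=0$ gives $\delta^2=0$.

Since only admissible words occur in $\theta(\delta)$, we have
$$
\delta x=0,\qquad \delta y=P\in\LL_r(U),\qquad
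\delta x^*=A_x\cdot y\quad\text{with } A_x\in U^{\ox(r-1)} .
$$
By \eqref{eqn:root}, $P\neq0$. Also some $A_x$ is non-zero, because
$\beta(\theta(\delta))=0$ and $[y,P]\neq0$. Now
$0=\delta^2x^*=\pm A_x\cdot P$. By Lemma \ref{lem:lyndon}, the smallest
string of $P$ is $uu$, where $u$ is Lyndon of odd weight. This weight
is $j-1$. The length of $u$ is $r/2>1$, so $u$ contains two distinct
letters. Thus (B) holds.
\end{proof}

Conversely, assume (A). Lowering $b_{2j}$ by one gives a sequence to
which Theorem \ref{thm:main} applies. Take the connected sum of the
resulting manifold with $S^{2j}\cup_{[\iota,\iota]}e^{4j}$. This gives
a Poincar\'e duality space with Betti numbers $b$. Its order is
unchanged, as in the proof of Theorem \ref{thm:main}, so it is not
formal.

Assume (B) instead. Choose a non-zero $Q\in\LL_q(U)$ of odd weight
$j-1$, with $q\geq2$, and write $Q=\sum_x xQ_x$ in $T(U)$. Then
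$[Q,Q]=2Q^2\neq0$ and
$$
[y,[Q,Q]]=\pm2\,[Q,[Q,y]]=\pm2\sum_x\bigl[x,\,Q_x\cdot[Q,y]\bigr].
$$
So there is a derivation $\delta$ of degree $-1$ with
$\beta(\theta(\delta))=0$ such that $\delta x=0$, $\delta y=[Q,Q]$, and
each $\delta x^*$ is a multiple of $Q_x\cdot[Q,y]$. Since
$[Q,[Q,Q]]=0$, we have $\delta^2=0$. Put $\bd=\delta$ on $V$ and
$\bd z=\beta(\om)$. By \eqref{eqn:theta} and (d), this is the model of
a simply connected rational Poincar\'e duality space. It has order
$2q\geq 4$, so it is not formal.

To pass to manifolds we use the following case of the realization
theorem of Sullivan and Barge \cite{Su,Bar}. Let $X$ be a simply
connected rational Poincar\'e duality space of dimension $4j\geq8$,
with a fundamental class and classes $p_i\in H^{4i}(X)$. If some
compact manifold has the same rational intersection form and the same
Pontryagin numbers, then $X$ has the rational homotopy type of a simply
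connected compact manifold.

A \emph{rational projective plane} is a simply connected compact
manifold with cohomology $\QQ[t]/(t^3)$. They exist in dimensions $8$,
$16$, $32$, $128$ and $256$ \cite{KS}. Suppose that there is one in
dimension $n$. In case (A) we use it as the second summand of the
connected sum. In case (B) we choose $\lambda$ and the classes
$p_{j/2}$, $p_j$ to match its intersection form and Pontryagin numbers,
set the other $p_i$ to zero, and apply the realization theorem.

In any dimension, suppose that $b$ belongs to a simply connected
compact manifold $N$, and that some admissible word has no letter of
degree $2j$ or of degree divisible by $4$. Consider the Poincar\'e
duality algebra $\bigoplus_iH^{4i}(N)$. If $j$ is odd, adjoin
$H^{2j}(N)$ with its intersection form, declaring its products with all
other classes of positive degree to be zero. This algebra contains the
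Pontryagin classes of $N$, so it is the cohomology of a simply
connected compact manifold $N_0$. By Theorem \ref{thm:main}, the
remaining Betti numbers belong to a non-formal simply connected
manifold $M$. Then $M\#N_0$ has Betti numbers $b$. It maps to $M$ with
degree one, and the target of a map of non-zero degree from a formal
compact manifold is formal \cite{MSZ}. So $M\#N_0$ is not formal. We
summarize all this as follows.

\begin{thm}\label{thm:odd}
Let $b$ be a Betti sequence of dimension $n=4j\geq8$ with $b_1=0$ and
$b_{2j}$ odd. There is a non-formal simply connected rational
Poincar\'e duality space with Betti numbers $b$ if and only if {\rm(A)}
or {\rm(B)} holds. It can be taken to be a compact manifold in each of
the following cases:
\begin{enumerate}
\item there is a rational projective plane of dimension $n$;
\item $b$ belongs to some simply connected compact manifold, and some
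admissible word has no letter of degree $2j$ or of degree divisible by
$4$. \qed
\end{enumerate}
\end{thm}

For example, if $b_2\geq2$ and $n\geq9$, the word $x^{n-6}y^3$ in two
letters of degree $2$ is admissible. So \emph{every} simply connected
compact manifold with $b_2\geq2$ and $n\geq9$ has the same Betti
numbers as a non-formal one, whatever its Euler characteristic.

Some hypothesis of this kind is needed in the smooth case. Take
$n=4j\geq12$, $b_2=b_{n-2}=2$, $b_{2j}=1$, and all other intermediate
Betti numbers equal to zero. Condition (A) holds. But a manifold with
these Betti numbers can have non-zero Pontryagin classes only in
degrees $2j$ and $4j$, so by the realization theorem it yields a
rational projective plane. Hence this sequence belongs to a non-formal
manifold exactly when dimension $n$ supports a rational projective
plane. To our knowledge these dimensions have not been classified; see
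\cite{KS}.

\begin{thebibliography}{BFMT}

\bibitem[Bar]{Bar} J. Barge, Structures diff\'erentiables sur les types
d'homotopie rationnelle simplement connexes, {\it Ann. Sci. \'Ecole
Norm. Sup.} {\bf 9} (1976), 469--501.

\bibitem[Baz]{Baz} Ya. Bazaikin, A compact nonformal manifold with
holonomy Spin(7), Preprint {\tt arXiv:2611.29751}.

\bibitem[BKLM]{BKLM} L.A. Bokut, S.-J. Kang, K.-H. Lee, P. Malcolmson,
Gr\"obner--Shirshov bases for Lie superalgebras and their universal
enveloping algebras, {\it J. Algebra} {\bf 217} (1999), 461--495.

\bibitem[BFMT]{BFMT} U. Buijs, Y. F\'elix, A. Murillo, D. Tanr\'e,
{\it Lie models in topology}, Progr. Math. 335, Birkh\"auser, 2020.

\bibitem[Ca]{Ca} G.R. Cavalcanti, Formality of $k$-connected spaces in
$4k+3$ and $4k+4$ dimensions, {\it Math. Proc. Cambridge Philos. Soc.}
{\bf 141} (2006), 101--112.

\bibitem[Co]{Co} T.D. Cochran, Derivatives of links: Milnor's
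concordance invariants and Massey's products, {\it Mem. Amer. Math.
Soc.} {\bf 84} (1990), no. 427.

\bibitem[CFS]{CFS} D. Crowley, S.C. Ferry, M. Skopenkov, The rational
classification of links of codimension $>2$, {\it Forum Math.} {\bf 26}
(2014), 239--269.

\bibitem[CN]{CN} D. Crowley, J. Nordstr\"om, The rational homotopy type
of $(n-1)$-connected manifolds of dimension up to $5n-3$, {\it J.
Topol.} {\bf 13} (2020), 539--575.

\bibitem[DR]{DR} A.N. Dranishnikov, Y.B. Rudyak, Examples of non-formal
closed $(k-1)$-connected manifolds of dimensions $\geq4k-1$, {\it Proc.
Amer. Math. Soc.} {\bf 133} (2005), 1557--1561.

\bibitem[FH]{FH} Y. F\'elix, S. Halperin, Enriched differential Lie
algebras in topology, Preprint {\tt arXiv:2208.12171}.

\bibitem[FM1]{FM1} M. Fern\'andez, V. Mu\~noz, On non-formal simply
connected manifolds, {\it Topology Appl.} {\bf 135} (2004), 111--117.

\bibitem[FM2]{FM2} M. Fern\'andez, V. Mu\~noz, The geography of
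non-formal manifolds, in {\it Complex, contact and symmetric
manifolds}, Progr. Math. 234, Birkh\"auser, 2005, 121--129.

\bibitem[FM3]{FM3} M. Fern\'andez, V. Mu\~noz, Non-formal compact
manifolds with small Betti numbers, {\tt arXiv:math/0504396}.

\bibitem[FM4]{FM4} M. Fern\'andez, V. Mu\~noz, An $8$-dimensional
nonformal, simply connected, symplectic manifold, {\it Ann. of Math.}
{\bf 167} (2008), 1045--1054.

\bibitem[HL]{HL} A. Hamilton, A. Lazarev, Symplectic
$C_\infty$-algebras, {\it Mosc. Math. J.} {\bf 8} (2008), 443--475.

\bibitem[Ka]{Ka} T. Kadeishvili, Cohomology $C_\infty$-algebra and
rational homotopy type, {\it Banach Center Publ.} {\bf 85} (2009),
225--240.

\bibitem[KS]{KS} L. Kennard, Z. Su, On dimensions supporting a rational
projective plane, {\tt arXiv:1702.07892}.

\bibitem[Le]{Le} H.V. L\^e, Minimal unital cyclic $C_\infty$-algebras
and the real and rational homotopy type of closed manifolds, Preprint
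{\tt arXiv:2603.01219}.

\bibitem[LV]{LV} J.-L. Loday, B. Vallette, {\it Algebraic operads},
Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[MM]{MM} L. Mart\'{\i}n-Merch\'an, Compact holonomy $G_2$
manifolds need not be formal, {\it Geom. Topol.} {\bf 30} (2026),
1109--1127.

\bibitem[MSZ]{MSZ} A. Milivojevi\'c, J. Stelzig, L. Zoller, Formality
is preserved under domination, {\tt arXiv:2306.12364}.

\bibitem[Mi]{Mi} T.J. Miller, On the formality of $(k-1)$-connected
compact manifolds of dimension less than or equal to $4k-2$,
{\it Illinois J. Math.} {\bf 23} (1979), 253--258.

\bibitem[NN]{NN} Cs. Nagy, J. Nordstr\"om, Rational homotopy and
simply-connected $8$-manifolds, Preprint {\tt arXiv:2105.13660}.

\bibitem[NM]{NM} J. Neisendorfer, T.J. Miller, Formal and coformal
spaces, {\it Illinois J. Math.} {\bf 22} (1978), 565--580.

\bibitem[Qu]{Qu} D. Quillen, Rational homotopy theory, {\it Ann. of
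Math.} {\bf 90} (1969), 205--295.

\bibitem[St]{St} J. Stasheff, Rational Poincar\'e duality spaces,
{\it Illinois J. Math.} {\bf 27} (1983), 104--109.

\bibitem[Su]{Su} D. Sullivan, Infinitesimal computations in topology,
{\it Publ. Math. IH\'ES} {\bf 47} (1977), 269--331.

\bibitem[YL]{YL} C. Yang, X. Liu, The pentagonal tensor and the fourth
obstruction to formality, Preprint {\tt arXiv:2611.34315}.

\end{thebibliography}
\end{document}
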